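\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\code}[1]{\lceil #1\rceil}
\newcommand{\ncode}[1]{\lfloor #1\rfloor}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\BB}{\mathbb B}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\X}{\mathsf X}
\newcommand{\El}{\mathsf{El}}
\newcommand{\In}{\mathsf{In}}

\title{Proofs as Continuous Invariants:\\ Full Completeness for Dependent Types\\ and Constructive Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

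\begin{document}
\maketitle

\begin{abstract}
L\"auchli characterised intuitionistic provability by the existence of invariant functionals. In this paper we characterise the proofs themselves.

We interpret every sort of a dependent signature as a trivial bundle whose fibre is the Baire space. We prove that the continuous functionals fixed by all automorphisms of these bundles are exactly the terms of Martin-L\"of type theory with $\Pi$, $\Sigma$ and $1$, modulo $\beta\eta$.

It follows that the normal derivations of full intuitionistic predicate logic are the invariants of a single topological structure. It also follows that the categories of proofs of the constructive modal logics $\CK$ and $\CD$, with both modalities and without disjunction, are categories of equivariant continuous maps over a single neighbourhood frame. Finally, we show that the characterisation fails if disjunction is read as disjoint union.
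\end{abstract}

\section{Introduction}

A completeness theorem says which formulas have a proof. A full completeness theorem says what the proofs are: it provides a model in which every element denotes a proof. The model is also \emph{faithful} if inequivalent proofs have different denotations. Such a result is informative when the model can be described without mentioning proofs.

Acclavio, Catta and Stra\ss burger~\cite{ACS} asked for a model of this kind for the constructive modal logics $\CK$ and $\CD$, and introduced combinatorial proofs and winning strategies as steps towards one. Both were developed further in~\cite{ACS2,AS}. For the fragment with $\supset$ and $\Box$, strategies were then put in bijection with normal $\lambda$-terms~\cite{ACO}. In these semantics, correctness is expressed by combinatorial conditions that track the applications of the modal rules.

We show that no such conditions are needed. Proofs can be recognised by two properties that do not refer to any rule: \emph{continuity} and \emph{invariance under automorphisms}. This holds for every dependent signature, and the modal logics are one application.

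\textbf{Invariance and definability.}
L\"auchli~\cite{Lauchli} proved that a sentence is intuitionistically provable iff, for every assignment of abstract proofs to the atoms, it has a realiser invariant under permutations. Harnik and Makkai~\cite{HM} gave a categorical account of this theorem. However, invariant functionals need not be proofs. For instance,
\begin{equation}\label{eq:test}
(x,y,z,w)\ \mapsto\ \text{if } x=y \text{ then } z \text{ else } w
\end{equation}
is invariant and is not $\lambda$-definable.

Characterisations of definability have therefore replaced permutations by Kripke or Grothendieck logical relations~\cite{Plotkin,JT,FS}. For multiplicative linear logic with mix, Blute and Scott~\cite{BS} obtained full completeness by combining group actions and continuity with dinaturality. There are also complete sheaf and Kripke models built from the theory under consideration~\cite{Awodey,AR}, and fully complete game models for first-order logic~\cite{Laurent} and for dependent types over finite families~\cite{AJV}. We know of no earlier characterisation by group invariance of the proofs of predicate logic, modal logic or dependent type theory.

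\textbf{Bundles and their automorphisms.}
Over the Baire space $\BB=\NN^\NN$, the map~\eqref{eq:test} is discontinuous. We interpret each atomic type as $\BB$ and each function type as a space of continuous maps. A type family $a(i)$ has one copy of $\BB$ for each index $i$, and an automorphism may act differently on each copy. The underlying spaces therefore ignore dependency, which is recorded only in the action.

For example, $\Pi x,y{:}D.\,a(x)\to a(y)$ and $\Pi x,y{:}D.\,a(x)\to a(x)$ have the same underlying space. The map $(x,y,z)\mapsto z$ is invariant only at the second type. For modal logic, this phenomenon does the work of the conditions on frames in~\cite{ACS}.

\textbf{Outcomes of the paper.}
Our main result (Theorem~\ref{thm:main}) is a bijection
\[
\{\text{closed terms of type }A\}/\beta\eta\ \cong\ \{\text{invariant points of }\sem A\}
\]
for every signature and every closed type $A$ built with $\Pi$, $\Sigma$ and $1$. From it we obtain a version of L\"auchli's theorem for normal derivations (Theorem~\ref{thm:fol}), and fully and faithfully complete models of $\CK$ and $\CD$ in which composition is composition of functions (Theorem~\ref{thm:modal}).

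Theorem~\ref{thm:fol} covers all the intuitionistic connectives, but it does not impose the strong $\eta$-law on disjunction. Proposition~\ref{prop:sums} shows that topological sums, which do satisfy this law, cannot give such a bijection.

The proof uses the reflection and reification maps of Berger and Schwichtenberg~\cite{BSch}, the representation of binders as functions on names~\cite{DFH,Atkey}, and the approximation of continuous functionals by finite ones~\cite{LN}.

\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} recalls the background and Section~\ref{sec:model} defines the model. In Section~\ref{sec:simple} we extract a simply typed term from an invariant, and in Section~\ref{sec:dep} we prove that this term has the required dependent type. Sections~\ref{sec:fol} and~\ref{sec:modal} treat predicate logic and modal logic. Section~\ref{sec:sums} treats sums.

\section{Preliminaries on dependent types and spaces}\label{sec:prelim}

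A \emph{signature} is a finite list of \emph{sorts} $a$, each with an \emph{index type} $I_a$, which is a closed type over the earlier sorts. Types and terms are generated by
\begin{align*}
A,B&::=a(s)\mid 1\mid \Sigma x{:}A.B\mid\Pi x{:}A.B\qquad (s:I_a),\\
s,t&::=x\mid\langle\rangle\mid\langle s,t\rangle\mid\pi_1t\mid\pi_2t\mid\lambda x.t\mid s\,t,
\end{align*}
with the usual typing rules. A sort with no argument has index type $1$, and a sort with several arguments has a $\Sigma$-type as index type. Constants are treated as variables of a context. Conversion $\equiv$ is typed $\beta\eta$-equality, including the $\eta$-laws of $\Sigma$ and $1$.

A term is \emph{neutral} if it is a variable followed by projections and applications to normal terms. A \emph{normal} term is an abstraction with normal body at a $\Pi$-type, a pair of normal terms at a $\Sigma$-type, $\langle\rangle$ at $1$, and a neutral term at an atomic type. We use two standard facts (see, e.g.,~\cite{ACP}). Every well-typed term is convertible to a unique normal term. Convertible types have the same outer constructor and convertible components.

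The \emph{erasure} $|A|$ is the simple type obtained by replacing $a(s)$, $\Sigma$ and $\Pi$ by $a$, $\times$ and $\to$. A normal term of type $A$ is also a normal simply typed term of type $|A|$.

\subsubsection*{Spaces}
We work in the cartesian closed category of sequential spaces~\cite{MS}. Convergence in a product is coordinatewise. In a function space, $f_k\to f$ iff $f_k(u_k)\to f(u)$ whenever $u_k\to u$. If $V$ is compact metrisable and $Z$ is a zero-dimensional Polish space, then $Z^V$ has the topology of uniform convergence and is again zero-dimensional Polish.

Every zero-dimensional Polish space embeds in $\BB$. If it is non-empty and its compact subsets have empty interior, then it is homeomorphic to $\BB$ \cite[Theorems 7.7 and 7.8]{Kechris}. This applies to every non-empty clopen subset of $\BB$, and to $Z\times\ZZ^\NN$ for every non-empty zero-dimensional Polish space $Z$.

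\section{Continuous invariants}\label{sec:model}

In this section we define the model and prove that it is sound.

Simple types are interpreted by $\sem a=\BB$ and by the cartesian closed structure. We set $\sem A=\sem{|A|}$, and we let $\sem\Gamma$ be the product of the spaces of the types in $\Gamma$. A term $\Gamma\vdash t:A$ denotes a continuous map $\sem t\colon\sem\Gamma\to\sem A$. This interpretation respects substitution and conversion.

\begin{definition}
An \emph{automorphism} is a family $g$ of maps $g_a\colon\sem{I_a}\times\BB\to\BB$ such that each $(i,u)\mapsto(i,g_a(i,u))$ is a homeomorphism. It is \emph{constant} if no $g_a$ depends on $i$.

For a type $A$ in context $\Gamma$ and $\rho\in\sem\Gamma$, we define $g^A_\rho\colon\sem A\to\sem A$ to be the identity if $A=1$, and otherwise by
\begin{align*}
g^{a(s)}_\rho(u)&=g_a(\sem s\rho,u),\\
g^{\Sigma x:A.B}_\rho(u,v)&=(g^A_\rho u,\ g^B_{\rho,u}v),\\
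(g^{\Pi x:A.B}_\rho f)(g^A_\rho u)&=g^B_{\rho,u}(fu).
\end{align*}
The action on contexts is $g(\rho,u)=(g\rho,g^A_\rho u)$. An \emph{invariant of $A$ in context $\Gamma$} is a continuous map $\Phi\colon\sem\Gamma\to\sem A$ such that $\Phi(g\rho)=g^A_\rho(\Phi\rho)$ for all $g$ and $\rho$.
\end{definition}

When $\Gamma$ is empty, an invariant is a point of $\sem A$ fixed by all automorphisms. A constant automorphism acts on function spaces by conjugation, so its action depends only on $|A|$.

\begin{lemma}[Soundness]\label{lem:sound}
The map $(\rho,u)\mapsto(\rho,g^A_\rho u)$ is a homeomorphism. It depends only on the conversion class of $A$, and $g^{B[t/x]}_\rho=g^B_{\rho,\sem t\rho}$. If $\Gamma\vdash t:A$, then $\sem t$ is an invariant.
\end{lemma}
\begin{proof}
The claims about types follow by induction on the type, since indices enter only through their denotations. The last claim follows by induction on the typing derivation. For an abstraction we have
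\[
\sem{\lambda x.t}(g\rho)(g^A_\rho u)=\sem t(g(\rho,u))=g^B_{\rho,u}(\sem t(\rho,u)).
\]
Applications, pairs and projections follow from the defining clauses and the substitution formula. The remaining cases are immediate.
\end{proof}

\section{From invariants to simply typed terms}\label{sec:simple}

In this section we use only constant automorphisms. We present the Baire space as a space of codes, show that the code of an invariant is the code of a term, and show that an invariant is determined by its code.

Fix a finite set $\TT$ of simple types that contains all sorts and is closed under subtypes. All simple types below belong to $\TT$. For each $\sigma$, let $V_\sigma$ be a copy of the Cantor space, whose points we call \emph{names}. Given spaces $X=(X_a)_a$, the spaces of \emph{codes} are
\[
C_a=X_a,\qquad C_1=1,\qquad C_{\sigma\times\tau}=C_\sigma\times C_\tau,\qquad C_{\sigma\to\tau}=C_\tau^{\,V_\sigma}.
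\]
The spaces of \emph{neutral codes} are defined by descending induction on the size of $\tau$:
\[
N_\tau=V_\tau\ \sqcup\bigsqcup_{\sigma\to\tau\in\TT}(N_{\sigma\to\tau}\times C_\sigma)\ \sqcup\bigsqcup_{\tau\times\sigma\in\TT}N_{\tau\times\sigma}\ \sqcup\bigsqcup_{\sigma\times\tau\in\TT}N_{\sigma\times\tau}.
\]
We write the elements of the last three kinds as $n\cdot c$, $n\cdot1$ and $n\cdot2$. Thus $N_\tau$ is a finite sum of products $V_\sigma\times C_{\sigma_1}\times\dots\times C_{\sigma_l}$, one for each \emph{shape}, that is, for each head type and sequence of eliminations.

Set $X^0_a=\emptyset$ and $X^{k+1}_a=(N_a(X^k)\sqcup\{+,-\})\times\ZZ^\NN$. These constructions preserve zero-dimensional Polish spaces and clopen inclusions. Let $X_a$ be the union of the increasing chain of clopen subspaces $X^k_a$. Since each $V_\sigma$ is compact, $C_\tau(X)$ is the union of its clopen subspaces $C_\tau(X^k)$, and likewise for $N_\tau$. Hence
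\[
X_a=(N_a\sqcup\{+,-\})\times\ZZ^\NN .
\]
This space is homeomorphic to $\BB$, and from now on we identify $\sem a$ with $X_a$. We call the second coordinate of a point its \emph{mark}. The \emph{height} of a continuous map from a compact space to $C_\tau$ is the least $k$ such that its image lies in $C_\tau(X^k)$.

Let $H=\{\pm1\}\times\prod_\sigma\mathrm{Homeo}(V_\sigma)$. By recursion on $k$, this group acts on all these spaces. It acts on names by the given homeomorphisms and on $C_{\sigma\to\tau}$ by conjugation. The sign $-1$ negates marks and exchanges $+$ with $-$. In particular, each element of $H$ gives a constant automorphism.

\begin{definition}
The maps $\up\colon N_\tau\to\sem\tau$ and $\dn\colon\sem\tau\to C_\tau$ are trivial at $1$, and otherwise are given by
\[
\begin{array}{lll}
\text{at sorts:}&\up n=(n,0),&\dn u=u,\\
\text{at products:}&\up n=(\up(n\cdot1),\up(n\cdot2)),&\dn(u,u')=(\dn u,\dn u'),\\
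\text{at arrows:}&(\up n)(u)=\up(n\cdot\dn u),&(\dn f)(v)=\dn(f(\up v)).
\end{array}
\]
\end{definition}

By induction on the type, these maps are continuous and $H$-equivariant.

For a simple context $\Gamma$, a \emph{naming} is a point $\theta$ of $V_\Gamma=\prod_{x:\sigma\in\Gamma}V_\sigma$. It gives an environment $\up\theta\in\sem\Gamma$. We define the code $\ncode M\theta$ of a neutral term and the code $\code t\theta$ of a normal term by
\[
\ncode x\theta=\theta(x),\qquad \ncode{M\,t}\theta=\ncode M\theta\cdot\code t\theta,\qquad \ncode{\pi_iM}\theta=\ncode M\theta\cdot i,
\]
\[
(\code{\lambda x.t}\theta)(v)=\code t(\theta[x\mapsto v]),\qquad \code M\theta=(\ncode M\theta,0)\ \text{ at a sort},
\]
and componentwise on $\langle\rangle$ and on pairs.

\begin{lemma}\label{lem:codes}
We have $\sem M(\up\theta)=\up(\ncode M\theta)$ and $\dn(\sem t(\up\theta))=\code t\theta$. If $\theta$ is injective and $\code t\theta=\code{t'}\theta$, then $t=t'$.
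\end{lemma}
\begin{proof}
The two equations follow by simultaneous induction on terms. The last claim follows by induction on $t$. At an abstraction, evaluate both codes at a name outside the image of $\theta$. At a neutral term, the code determines the shape, the head variable and the codes of the arguments.
\end{proof}

\begin{lemma}\label{lem:exotic}
Every continuous $H$-equivariant map $c\colon V_\Gamma\to C_\tau$ equals $\code t$ for some normal term $\Gamma\vdash t:\tau$.
\end{lemma}
\begin{proof}
We use induction on the height of $c$ and then on $\tau$. The case $1$ is trivial. At a product we take components, and at an arrow we uncurry. Neither operation increases the height.

Let $\tau=a$ and fix an injective naming $\theta$. The homeomorphisms of the Cantor space act transitively on injective tuples of any given length. Hence the orbit of $\theta$ is dense in $V_\Gamma$, and the only names fixed by the stabiliser of $\theta$ are those in its image.

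The sign $-1$ fixes $\theta$, so it fixes $c(\theta)$. Thus $c(\theta)=(n,0)$ with $n\in N_a$. The points with mark $0$ and with the shape of $n$ form a closed $H$-invariant set, which therefore contains the whole image of $c$. So $c$ consists of continuous equivariant maps $c_0\colon V_\Gamma\to V_\sigma$ and $c_i\colon V_\Gamma\to C_{\sigma_i}$ for $1\le i\le l$.

The name $c_0(\theta)$ is fixed by the stabiliser of $\theta$, so it is $\theta(x)$ for some variable $x$. By density, $c_0$ is the projection on $x$. The other $c_i$ have smaller height than $c$, so $c_i=\code{t_i}$. We take for $t$ the neutral term of this shape with head $x$ and arguments $t_i$.
\end{proof}

The map $\dn$ inspects a function only on a compact set of arguments. For invariants this is enough.

\begin{lemma}\label{lem:determined}
If $\Phi,\Psi\in\sem\tau$ are fixed by all constant automorphisms and $\dn\Phi=\dn\Psi$, then $\Phi=\Psi$.
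\end{lemma}
\begin{proof}
\textit{Step 1: finite approximations.}
Choose continuous retractions $q\colon X_a\to Y_a$ onto finite subsets, with inclusions $j\colon Y_a\to X_a$. Let $Y_\sigma$ be the full finite type hierarchy over the $Y_a$. Extend $q$ and $j$ to continuous maps between $\sem\sigma$ and $Y_\sigma$, componentwise at products, and at arrows by
\[
q(f)=q\circ f\circ j,\qquad j(d)=j\circ d\circ q .
\]
On $\NN^\NN$, let $q_m$ cap the first $m$ coordinates at $m$ and set the others to $0$. Then $u_m\to u$ implies $j_mq_mu_m\to u$. This property passes to all types, because $(j_mq_mf_m)(u_m)=j_mq_m(f_m(j_mq_mu_m))$. So it suffices to prove $q\Phi=q\Psi$ for any choice of retractions.

\textit{Step 2: evaluation of codes.}
Choose continuous surjections $\varepsilon\colon V_\sigma\to Y_\sigma$, and for each $d\in Y_\sigma$ a name $\hat d$ with $\varepsilon\hat d=d$. Choose also a continuous surjection $\varepsilon\colon\{+,-\}\times\ZZ^\NN\to Y_a$ for each sort. By recursion on the stages $X^k$, extend these to continuous maps from $N_\sigma$ and $C_\sigma$ to $Y_\sigma$:
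\[
\varepsilon(n\cdot c)=(\varepsilon n)(\varepsilon c),\qquad \varepsilon(n\cdot i)=\pi_i(\varepsilon n),
\]
\[
\varepsilon(n,m)=\varepsilon n\ \text{ on }N_a\times\ZZ^\NN,\qquad (\varepsilon c)(d)=\varepsilon(c(\hat d))\ \text{ on }C_{\sigma\to\sigma'},
\]
and componentwise on codes of product type.

\textit{Step 3: contracting automorphisms.}
For $d\in Y_a$, the fibre $\varepsilon^{-1}(d)\subseteq X_a$ splits into its part $T_d$ inside $N_a\times\ZZ^\NN$ and the remainder $J_d$. Both are non-empty and clopen. Choose clopen neighbourhoods $U_{d,k}\subsetneq q^{-1}(d)$, for $k\in\NN$, forming a decreasing base at $d$.

All non-empty clopen subsets of $X_a$ are homeomorphic. So there is a constant automorphism $g_k$ mapping each $T_d$ onto $U_{d,k}$ and each $J_d$ onto $q^{-1}(d)\setminus U_{d,k}$. In particular $q\circ g_k=\varepsilon$ on $X_a$. We claim that, at every type:
\begin{enumerate}
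\item[(i)] if $n_k$ are neutral codes with $\varepsilon n_k=d$ for all large $k$, then $g_k(\up n_k)\to jd$;
\item[(ii)] if $u_k\to u$, then $\varepsilon\dn(g_k^{-1}u_k)=qu$ for all large $k$.
\end{enumerate}
We argue by induction on the type. At a sort, (i) holds because $g_k(n_k,0)\in U_{d,k}$, and (ii) holds because $\varepsilon g_k^{-1}u_k=qu_k$ and $q$ is locally constant. The cases of $1$ and of products are immediate.

For (i) at an arrow, let $u_k\to u$. We have
\[
(g_k(\up n_k))(u_k)=g_k\up\big(n_k\cdot\dn(g_k^{-1}u_k)\big).
\]
By (ii), the neutral code on the right eventually evaluates to $d(qu)$. By (i), the sequence converges to $j(d(qu))=(jd)(u)$.

For (ii) at an arrow, let $f_k\to f$. For each of the finitely many arguments $d$,
\[
\big(\varepsilon\dn(g_k^{-1}f_k)\big)(d)=\varepsilon\dn g_k^{-1}\big(f_k(g_k\up\hat d)\big).
\]
By (i), $f_k(g_k\up\hat d)\to f(jd)$. By (ii), the right-hand side is eventually $q(f(jd))=(qf)(d)$. This proves the claim.

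Applying (ii) to constant sequences gives $q\Phi=\varepsilon\dn\Phi=\varepsilon\dn\Psi=q\Psi$.
\end{proof}

\begin{lemma}\label{lem:simple}
If $\Phi\in\sem\tau$ is fixed by all constant automorphisms, then $\Phi=\sem t$ for a unique closed normal term $t:\tau$.
\end{lemma}
\begin{proof}
The code $\dn\Phi$ is fixed by $H$. By Lemmas~\ref{lem:exotic} and~\ref{lem:codes}, it equals $\dn\sem t$ for a unique closed normal $t$. Since $\sem t$ is also fixed by all constant automorphisms, Lemma~\ref{lem:determined} applies.
\end{proof}

\section{Recovering dependent types}\label{sec:dep}

In this section we show that a single non-constant automorphism acts as a type checker. It adds the code of the index to the mark. Marks in the code of a term are zero, so invariance forces the inferred index and the expected index to agree at every atomic subterm.

Assume that $\TT$ also contains every $|I_a|$. Fix continuous injections $\iota_a\colon C_{|I_a|}\to\ZZ^\NN$, and put $\chi_a=\iota_a\circ\dn$. In the next lemma, $g$ is the automorphism
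\[
g_a(i,(n,m))=(n,\ m+\chi_a(i)).
\]

\begin{lemma}\label{lem:typing}
Let $A$ be a type in a context $\Gamma$, with all erasures in $\TT$. Let $|\Gamma|\vdash t:|A|$ be a normal simply typed term, $\theta$ an injective naming, and $\rho=\up\theta$. If
\begin{equation}\label{eq:star}
\dn\Big((g^A_\rho)^{-1}\big(\sem t(g\rho)\big)\Big)=\code t\theta,
\end{equation}
then $\Gamma\vdash t:A$.
\end{lemma}
\begin{proof}
We use induction on $t$. The case $A=1$ is trivial.

Let $A=\Pi x{:}B.C$ and $t=\lambda x.s$. The argument of $\dn$ in~\eqref{eq:star} is the function $u\mapsto(g^C_{\rho,u})^{-1}(\sem s(g(\rho,u)))$. Evaluating~\eqref{eq:star} at a fresh name $v$ gives the hypothesis for $s$, $C$ and $\theta[x\mapsto v]$.

Let $A=\Sigma x{:}B.C$ and $t=\langle s_1,s_2\rangle$. The argument of $\dn$ is
\[
\big(u,\ (g^C_{\rho,u})^{-1}(\sem{s_2}(g\rho))\big),\qquad\text{where } u=(g^B_\rho)^{-1}(\sem{s_1}(g\rho)).
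\]
The first component of~\eqref{eq:star} gives $\Gamma\vdash s_1:B$. Then $u=\sem{s_1}\rho$ by Lemma~\ref{lem:sound}, so the second component is the hypothesis for $s_2$ and $C[s_1/x]$.

Let $A=a(s)$. Then $t$ is neutral. Let $x=M_0,M_1,\dots,M_l=t$ be its successive prefixes. We do not yet know that they are well typed, so we first compute with semantic arguments.

\textit{Step 1: computing $\sem t(g\rho)$.}
We define extensions $\Gamma_i$ of $\Gamma$, types $B_i$ in $\Gamma_i$, environments $\rho_i$ extending $\rho$, and neutral codes $n_i$, such that
\[
\sem{M_i}(g\rho)=g^{B_i}_{\rho_i}(\up n_i).
\]
We start with $\Gamma$, the type of $x$, $\rho$ and $\theta(x)$. There are three ways to continue.
\begin{itemize}
\item If $M_{i+1}=M_i\,t_i$ and $B_i=\Pi y{:}C.D$, put $u_i=(g^C_{\rho_i})^{-1}(\sem{t_i}(g\rho))$. Extend the context by $y:C$ and the environment by $u_i$. Take $B_{i+1}=D$ and $n_{i+1}=n_i\cdot\dn u_i$.
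\item If $M_{i+1}=\pi_1M_i$ and $B_i=\Sigma y{:}C.D$, keep the context and the environment. Take $B_{i+1}=C$ and $n_{i+1}=n_i\cdot1$.
\item If $M_{i+1}=\pi_2M_i$ and $B_i=\Sigma y{:}C.D$, extend the context by $y:C$ and the environment by $\up(n_i\cdot1)$. Take $B_{i+1}=D$ and $n_{i+1}=n_i\cdot2$.
\end{itemize}
In each case the equation follows from the definitions of the action and of $\up$. At the end $B_l=a(s')$ for some $s'$, and~\eqref{eq:star} reads
\begin{equation}\label{eq:marks}
\big(n_l,\ \chi_a(\sem{s'}\rho_l)-\chi_a(\sem s\rho)\big)=(\ncode t\theta,\ 0).
\end{equation}
The first component gives $n_i=\ncode{M_i}\theta$ for every $i$, and $\dn u_i=\code{t_i}\theta$ for every argument $t_i$.

\textit{Step 2: typing the prefixes.}
By induction on $i$ we construct a well-typed substitution $\zeta_i$ of terms over $\Gamma$ for the additional variables of $\Gamma_i$, such that $\sem{\zeta_i}\rho=\rho_i$ and $\Gamma\vdash M_i:B_i\zeta_i$.

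At an application, $g^C_{\rho_i}=g^{C\zeta_i}_\rho$. Hence $\dn u_i=\code{t_i}\theta$ is the hypothesis~\eqref{eq:star} for the smaller term $t_i$ at the type $C\zeta_i$. So $\Gamma\vdash t_i:C\zeta_i$, and Lemma~\ref{lem:sound} gives $u_i=\sem{t_i}\rho$. We extend $\zeta_i$ by $t_i$. At a first projection we keep $\zeta_i$. At a second projection we extend it by $\pi_1M_i$, whose value at $\rho$ is $\up(n_i\cdot1)$ by Lemma~\ref{lem:codes}.

\textit{Step 3: comparing the indices.}
We now have $\Gamma\vdash t:a(s'\zeta_l)$. The second component of~\eqref{eq:marks} gives $\dn(\sem{s'\zeta_l}\rho)=\dn(\sem s\rho)$. By Lemma~\ref{lem:codes}, the two indices have the same normal form. Hence $\Gamma\vdash t:a(s)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every signature and every type $A$ in a context $\Gamma$, the map $t\mapsto\sem t$ is a bijection from the $\beta\eta$-classes of terms $\Gamma\vdash t:A$ onto the invariants of $A$ in context $\Gamma$.
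\end{theorem}
\begin{proof}
The map is well defined by Lemma~\ref{lem:sound}. By currying, we may assume that $\Gamma$ is empty. Choose $\TT$ containing $|A|$ and all $|I_a|$. By Lemma~\ref{lem:simple}, an invariant equals $\sem t$ for a unique normal simply typed term $t$. This gives injectivity. Invariance and Lemma~\ref{lem:codes} give~\eqref{eq:star}, so $t$ has type $A$ by Lemma~\ref{lem:typing}.
\end{proof}

\section{Intuitionistic predicate logic}\label{sec:fol}

In this section we apply Theorem~\ref{thm:main} to natural deduction over a finite first-order language $L$, without equality. Individual terms may use only the variables in scope. If $L$ has a constant, this gives the usual notion of provability.

Call $\bot$, $A\vee B$ and $\exists x.A$ \emph{positive}. A derivation is \emph{neutral} if it is a hypothesis followed by eliminations of $\supset$, $\wedge$ and $\forall$ with normal minor premises. A \emph{case analysis} is an elimination of a positive formula with neutral major premise and normal minor premises. A (long) \emph{normal derivation} is one of the following:
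\begin{itemize}
\item an introduction with normal premises;
\item a neutral derivation of an atom;
\item a case analysis whose conclusion is atomic or positive.
\end{itemize}
By normalisation~\cite{Prawitz} and expansion, every provable sentence has a normal derivation.

Take the signature with sorts $D$, $P$ and $\El(p)$ for $p:P$. The context $\Xi_L$ contains $f:D\to\dots\to D$ for each function symbol and $\hat a:D\to\dots\to D\to P$ for each predicate symbol. We translate $\top,\wedge,\supset,\forall$ by $1,\times,\to,\Pi x{:}D$. For the other formulas we use the Russell--Prawitz clauses with atomic instantiation~\cite{Prawitz,Ferreira}:
\begin{align*}
a(\vec s)^\circ&=\El(\hat a\,\vec s),\\
\bot^\circ&=\Pi p{:}P.\,\El(p),\\
(A\vee B)^\circ&=\Pi p{:}P.\,(A^\circ\to\El(p))\to(B^\circ\to\El(p))\to\El(p),\\
(\exists x.A)^\circ&=\Pi p{:}P.\,(\Pi x{:}D.\,A^\circ\to\El(p))\to\El(p).
\end{align*}

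\begin{theorem}\label{thm:fol}
The normal derivations of a sentence $A$ are in bijection with the invariants of $A^\circ$ in context $\Xi_L$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to match normal derivations with normal terms. A normal term of type $C^\circ$, with $C$ positive, begins by binding a variable $p$ and one \emph{continuation} for each introduction rule of $C$. We say that $p$ \emph{stands for} $C$.

Consider contexts that extend $\Xi_L$ by individual variables, hypotheses of types $B^\circ$, and such groups of variables. The normal terms of type $D$ are the first-order terms. Those of type $P$ are the variables $p$ and the terms $\hat a\,\vec s$. We show by simultaneous induction on size that the normal terms of type $A^\circ$ correspond to the normal derivations of $A$, and that those of type $\El(p)$ correspond to the normal derivations of the formula for which $p$ stands.

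For $\top,\wedge,\supset,\forall$, the outer constructor is forced on both sides. For a positive formula, the first claim reduces to the second. It remains to consider a neutral term of type $\El(s)$, with $s$ normal.

If its head is a continuation, then $s$ is the variable bound with it, and the term describes an introduction. Otherwise its head is a hypothesis, followed by eliminations of $\supset,\wedge,\forall$ until an atomic or positive formula is reached. If it is atomic, the term ends there and describes a neutral derivation of that atom. If it is positive, the next argument must be $s$, and the remaining arguments are abstractions whose bodies have type $\El(s)$. The term then describes a case analysis. These alternatives are exclusive, and they are exactly those in the definition of a normal derivation.
\end{proof}

\section{Constructive modal logic}\label{sec:modal}

In this section we identify the proofs of $\CK$ and $\CD$ with the invariants of a neighbourhood frame. Formulas are built from a finite set of atoms with $\top,\wedge,\supset,\Box,\Diamond$.

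\begin{definition}
A \emph{$\CK$-category} is a cartesian closed category with an endofunctor $\Box$ preserving finite products, an endofunctor $\Diamond$, and a natural transformation $\mathsf{st}\colon\Box A\times\Diamond B\to\Diamond(A\times B)$ such that
\[
\Diamond\pi_2\circ\mathsf{st}=\pi_2,\qquad \mathsf{st}\circ(\mathrm{id}\times\mathsf{st})=\mathsf{st}\circ(\mu\times\mathrm{id}).
\]
Here $\mu\colon\Box A\times\Box B\cong\Box(A\times B)$, and associativity maps are omitted. A \emph{$\CD$-category} has in addition a morphism $\delta\colon1\to\Diamond1$. For $\X\in\{\CK,\CD\}$, the \emph{category of proofs} $\mathbf F_\X$ is the free $\X$-category on the atoms.
\end{definition}

The modal sequent rules of~\cite{ACS} are interpreted by $\Box$, $\mathsf{st}$ and $\delta$. In~\cite{BPR} the functor $\Box$ is only monoidal. Preservation of products makes weakening and contraction commute with the modal rules, as in~\cite{ACO}.

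We use a proof-relevant form of neighbourhood semantics (compare~\cite{Kojima}). The signature has the following sorts:
\begin{itemize}
\item $W$, the worlds, and $R(w,v)$, the transitions from $w$ to $v$;
\item $E(w)$, the neighbourhoods of $w$;
\item $\In(w,e,v)$, the witnesses that $v$ belongs to $e:E(w)$;
\item $a(w)$, for each atom $a$.
\end{itemize}
The type $A[w]$ is defined by $a[w]=a(w)$, by $1,\times,\to$ for the connectives, and by
\begin{align*}
(\Box A)[w]&=\Pi v{:}W.\,\Pi r{:}R(w,v).\,A[v],\\
(\Diamond A)[w]&=\Sigma e{:}E(w).\,\Pi v{:}W.\,\Pi r{:}R(w,v).\,\Pi n{:}\In(w,e,v).\,A[v].
\end{align*}
Let $\Xi_0$ be the context $w:W$, preceded for $\CD$ by $d:\Pi u{:}W.\,E(u)$.

\begin{definition}
The category $\mathbf L_\X$ has formulas as objects. Its morphisms $A\to B$ are the invariants of $A[w]\to B[w]$ in context $\Xi_0$, composed pointwise.
\end{definition}

By Theorem~\ref{thm:main}, we may write these morphisms as terms. Then $\mathbf L_\X$ is an $\X$-category, with
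\begin{align*}
\Box f&=\lambda x\,v\,r.\ f[v/w]\,(x\,v\,r),\\
\Diamond f&=\lambda x.\ \langle\pi_1x,\ \lambda v\,r\,n.\ f[v/w]\,(\pi_2x\,v\,r\,n)\rangle,\\
\mathsf{st}\langle x,y\rangle&=\langle\pi_1y,\ \lambda v\,r\,n.\ \langle x\,v\,r,\ \pi_2y\,v\,r\,n\rangle\rangle,\\
\delta&=\langle d\,w,\ \lambda v\,r\,n.\langle\rangle\rangle\qquad\text{for }\CD.
\end{align*}
All the required equations are $\beta\eta$-conversions. We obtain a structure-preserving functor $T\colon\mathbf F_\X\to\mathbf L_\X$ that is the identity on objects. We prove that it is an isomorphism by comparing normal forms.

\subsubsection*{Normal modal terms}
We use Fitch-style terms~\cite{Clouston}. A \emph{stack} $\Theta=\Gamma_0;\dots;\Gamma_k$ is a non-empty list of \emph{zones}, each a list of variables labelled by formulas.

The \emph{neutral modal terms} in a stack are the variables of its last zone, and the projections of neutral terms and their applications to normal terms. In addition, $\mathsf{unbox}\,M:A$ is neutral in $\Theta;\Gamma$ whenever $M:\Box A$ is neutral in $\Theta$. For $\CD$, the constant $\delta:\Diamond\top$ is neutral in every stack.

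The \emph{normal modal terms} are defined as before for atoms, $\top$, $\wedge$ and $\supset$, with abstractions extending the last zone. For the modalities they are:
\begin{itemize}
\item $\mathsf{box}\,t:\Box A$, where $t:A$ is normal in $\Theta;\emptyset$;
\item $\mathsf{let}(M,z.t):\Diamond A$, where $M:\Diamond C$ is neutral in $\Theta$ and $t:A$ is normal in $\Theta;z{:}C$.
\end{itemize}

In any $\X$-category, reading each zone as a product, put
\[
Q_\Theta(A)=\mathrm{Hom}\big(1,\ \Gamma_0\supset\Box(\Gamma_1\supset\dots\Box(\Gamma_k\supset A)\dots)\big).
\]
The functor $Q_\Theta$ preserves finite products, so morphisms act on tuples of its elements. There are natural bijections
\[
Q_{\Theta,x:B}(A)\cong Q_\Theta(B\supset A),\qquad Q_{\Theta;\emptyset}(A)\cong Q_\Theta(\Box A),
\]
and natural weakening maps $Q_\Theta\to Q_{\Theta'}$ whenever $\Theta\subseteq\Theta'$ zone by zone. We leave all these maps implicit. For $m\in Q_\Theta(\Diamond C)$ and $u\in Q_{\Theta;z:C}(A)\cong Q_\Theta(\Box(C\supset A))$, put
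\[
m\star u=(\Diamond\mathsf{ev}\circ\mathsf{st})(u,m)\in Q_\Theta(\Diamond A).
\]
Each modal term of formula $A$ in $\Theta$ now has a \emph{value} in $Q_\Theta(A)$. Variables are projections, $\lambda$, $\mathsf{box}$ and $\mathsf{unbox}$ are given by the implicit maps, and $\mathsf{let}$ is given by $\star$. Naturality and the two laws of $\mathsf{st}$ yield
\begin{equation}\label{eq:laws}
m\star z=m,\qquad \Diamond f(m\star u)=m\star f(u),\qquad \mathsf{st}(y,m\star u)=m\star\langle y,u\rangle.
\end{equation}

\begin{lemma}\label{lem:nf}
Every morphism $\top\to A$ of $\mathbf F_\X$ is the value of a closed normal modal term.
\end{lemma}
\begin{proof}
We use a Kripke predicate, in the manner of~\cite{JT}. Define the \emph{good} elements of $Q_\Theta(A)$ by induction on $A$.
\begin{itemize}
\item At an atom, they are the values of neutral terms.
\item At $\top$, the unique element is good. A pair is good if its components are.
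\item At $A\supset B$, an element is good if it maps good elements to good elements in every $\Theta'\supseteq\Theta$.
\item At $\Box A$, they are the good elements of $Q_{\Theta;\emptyset}(A)$.
\item At $\Diamond A$, they are the $m\star u$ with $m$ the value of a neutral term and $u$ good.
\end{itemize}
Goodness is preserved by weakening.

By simultaneous induction on $A$, values of neutral terms are good, and good elements are values of normal terms. At an implication, the first claim uses that good arguments are values of normal terms, and the second follows by application to a fresh variable. At $\Box$ we use $\mathsf{unbox}$ and $\mathsf{box}$. At $\Diamond$ we use the first law of~\eqref{eq:laws} and $\mathsf{let}$.

Finally, every morphism of $\mathbf F_\X$ preserves goodness in every stack, by induction on its construction. This is immediate for identities, composition, the product structure and evaluation. For currying it follows from weakening. For $\Box f$, $\mu$ and $1\cong\Box1$, pass to the stack $\Theta;\emptyset$. For $\Diamond f$ and $\mathsf{st}$, use the last two laws of~\eqref{eq:laws}. The morphism $\delta$ is the value of a neutral term. So every morphism $\top\to A$ is a good element of $Q_\emptyset(A)$.
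\end{proof}

\subsubsection*{Translating normal terms}
A \emph{tree context} $\Xi$ is $\Xi_0$ followed by blocks of the following kinds, where $u$ is an earlier world variable:
\begin{enumerate}
\item[(a)] $x:B[u]$, a \emph{hypothesis} $B$ at $u$;
\item[(b)] $v:W,\ r_v:R(u,v)$;
\item[(c)] $v:W,\ r_v:R(u,v),\ n_v:\In(u,e(M_v),v)$.
\end{enumerate}
In (b) and (c) we call $v$ a \emph{child} of $u$, so the world variables form a tree with root $w$. The stack $\Theta(\Xi,v)$ has one zone for each world on the branch from $w$ to $v$, containing the hypotheses at that world. A block (c) records a neutral modal term $M_v:\Diamond C$ in the stack of $u$ over the preceding context, and adds a variable $z_v:C$ to the zone of $v$.

Simultaneously, we translate each modal term in $\Theta(\Xi,v)$ into a term in $\Xi$. The translation $t^*$ fixes hypotheses and commutes with the non-modal constructors. Its other clauses are
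\[
z_v^*=\pi_2M_v^*\,v\,r_v\,n_v,\qquad(\mathsf{unbox}\,M)^*=M^*\,v\,r_v,
\]
\[
(\mathsf{box}\,t)^*=\lambda v'\,r_{v'}.\,t^*,\qquad \mathsf{let}(M,z.t)^*=\langle e(M),\ \lambda v'\,r_{v'}\,n_{v'}.\,t^*\rangle .
\]
In the last two clauses $t$ is translated at a new child $v'$ of $v$, with $M_{v'}=M$ and $z_{v'}=z$ in the last one. We put $e(M)=\pi_1M^*$, except that $e(\delta)=d\,v$ at the world $v$. If $M_v=\delta$, then $z_v$ has formula $\top$ and occurs in no normal term, so it needs no translation.

\begin{lemma}\label{lem:transl}
The map $t\mapsto t^*$ is a bijection from the normal modal terms of formula $A$ in $\Theta(\Xi,v)$ onto the normal terms of type $A[v]$ in $\Xi$.
\end{lemma}
\begin{proof}
The clauses produce well-typed normal terms. We show by induction on size that each normal term of type $A[v]$ has exactly one preimage. For $\top,\wedge,\supset,\Box$, the outer constructors are forced. A normal term of type $(\Diamond A)[v]$ has the form $\langle e,\lambda v'\,r\,n.\,s\rangle$. So it suffices to analyse the neutral terms of types $a(v)$ and $E(v)$.

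The only normal terms of the sorts $W$, $R$ and $\In$ are the declared variables, since eliminations from $d$ or from a hypothesis never reach these sorts. Apart from $d\,v=e(\delta)$, a neutral term of type $a(v)$ or $E(v)$ therefore starts with a hypothesis. A prefix $N$ of type $B[u]$ can be continued only as follows:
\begin{enumerate}
\item if $B=B_1\supset B_2$, by a normal argument of type $B_1[u]$;
\item if $B$ is a conjunction, by a projection;
\item if $B=\Box C$, by the arguments $u',r_{u'}$, for a child $u'$ of $u$;
\item if $B=\Diamond C$, by $\pi_1$, which ends the term;
\item if $B=\Diamond C$, by $\pi_2$ and the arguments $u',r_{u'},n_{u'}$, for a child $u'$ of $u$.
\end{enumerate}
In case 5, typing requires $\pi_1N\equiv e(M_{u'})$. Both sides are normal, so $N=M_{u'}^*$ and the extended prefix is $z_{u'}^*$.

Along these steps the world moves only from parent to child, and it ends at $v$. Hence all the worlds visited lie on the branch of $v$. The head of the preimage must be the variable $z_{u'}$ given by the last step of kind 5, or the initial hypothesis if there is no such step. The later steps of kinds 1, 2 and 3 determine applications, projections and occurrences of $\mathsf{unbox}$. Each argument at a world $u$ has a unique preimage in $\Theta(\Xi,u)$, by induction. Thus the term is $M^*$ or $e(M)$ for a unique neutral modal term $M$. In the diamond case we conclude by applying the induction hypothesis to $s$, after adding the block (c) for $M$.
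\end{proof}

\begin{theorem}\label{thm:modal}
For $\X\in\{\CK,\CD\}$, the functor $T\colon\mathbf F_\X\to\mathbf L_\X$ is an isomorphism of $\X$-categories.
\end{theorem}
\begin{proof}
In $\mathbf L_\X$, an element of $Q_{\Theta(\Xi,v)}(A)$ gives a term of type $A[v]$ in $\Xi$, which we call its \emph{instance}. To obtain it, follow the branch of $v$, supplying the translated variables of each zone and the arguments $u,r_u$ at each box.

By induction on $t$, the instance of the value of $t$ is convertible to $t^*$. For variables, the non-modal constructors, $\mathsf{box}$ and $\mathsf{unbox}$, this is immediate from the definitions. If $m$ and $u$ have instances $m'$ and $u'$ at $v$, then the instance of $m\star u$ is
\[
\langle\pi_1m',\ \lambda v'\,r\,n.\ u'\,v'\,r\,(\pi_2m'\,v'\,r\,n)\rangle .
\]
The body of this abstraction is the instance of $u$ at the new child $v'$, which settles the case of $\mathsf{let}$.

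Since $T$ preserves the structure, it sends the value of a closed normal modal term $t$ to $t^*$. By Lemma~\ref{lem:transl} and Theorem~\ref{thm:main}, $T$ is surjective on morphisms $\top\to A$. By Lemma~\ref{lem:nf}, any two such morphisms of $\mathbf F_\X$ are values of normal terms $t_1$ and $t_2$. If $T$ identifies them, then $t_1^*=t_2^*$, so $t_1=t_2$. The other hom-sets follow by currying.
\end{proof}

\begin{example}
In $\CK$, the formula $(\Diamond b\wedge\Diamond c)\supset\Diamond(a\supset a)$ has exactly two invariants. They return the neighbourhood supplied by the first and by the second hypothesis. They correspond to the two derivations compared with the jump problem in~\cite{ACS}. In $\CD$ there is a third invariant, which returns $d\,w$.
\end{example}

\section{An obstruction for strong sums}\label{sec:sums}

In this section we show that Theorem~\ref{thm:main} does not extend to sums read as disjoint unions. Write $2=1+1=\{0,1\}$, and let
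\[
\tau=((a\to2)\to2)\to(a\times a\to2)\to2 .
\]

\begin{proposition}\label{prop:sums}
Interpret $a$ by any second countable space $Z$, with any group of homeomorphisms, and interpret $+$ by topological sum. Then the closed terms of type $\tau$, modulo $\beta\eta$, are not mapped bijectively onto the invariant points of $\sem\tau$.
\end{proposition}
\begin{proof}
For $n\ge1$, consider the definable functional
\[
b_n(F,r)=F\Big(\lambda x_1.\cdots F\Big(\lambda x_n.\ \bigwedge_i r(x_i,x_i)\wedge\bigwedge_{i<j}\neg r(x_i,x_j)\Big)\cdots\Big).
\]
Fix continuous $F$ and $r$ with $F(\lambda x.0)=0$. Cover $Z$ by open sets $U_1,U_2,\dots$ such that $r$ is constant on each $U_i\times U_i$. There is a $k$ such that $F(u)=0$ whenever $u$ vanishes on $U_1\cup\dots\cup U_k$. Otherwise we would obtain a sequence $u_k\to\lambda x.0$ with $F(u_k)=1$.

If $b_n(F,r)=1$, we can therefore choose $x_1,\dots,x_n$ successively in $U_1\cup\dots\cup U_k$ so that the conjunction holds. No two of these points lie in the same $U_i$. Hence $b_{k+1}(F,r)=0$.

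Let $\nu(F,r)$ be $0$ if $F(\lambda x.0)=1$, and otherwise the least $n$ with $b_n(F,r)=0$. For each $n$, the condition $\nu=n$ is tested by a closed term $c_n$. So $\nu$ is locally constant and invariant.

For $n\ge2$, the term $c_n$ is not convertible to the constant $0$: it returns $1$ over a set with $n-1$ elements, when $F$ is existential quantification and $r$ is equality. If the interpretation over $Z$ is injective, then $\nu$ takes infinitely many values. Composing $\nu$ with the maps $\NN\to2$ then gives uncountably many invariants, whereas there are countably many terms.
\end{proof}

\section{Conclusions and Future Works}

We have characterised proofs by continuity and symmetry. Theorems~\ref{thm:main}, \ref{thm:fol} and~\ref{thm:modal} can be collected as follows.

\begin{theorem}[Full and faithful completeness]
Over the corresponding bundles of Baire spaces, the continuous invariants are in bijection with:
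\begin{enumerate}
\item the terms of dependent type theory with $\Pi$, $\Sigma$ and $1$, modulo $\beta\eta$, for every signature;
\item the long normal derivations of intuitionistic predicate logic;
\item the morphisms of the free $\CK$-category and of the free $\CD$-category.
\end{enumerate}
\end{theorem}

Two questions remain open.

\textbf{Disjunction as a coproduct.}
We have no invariance theorem for disjunction with its strong $\eta$-law. The proof of Proposition~\ref{prop:sums} uses that a continuous test cannot search infinitely many separated regions. It would be interesting to know whether uniform continuity on bounded, non-compact sets restores full completeness.

\textbf{Finer proof equivalences.}
Our $\Box$ preserves products. The model therefore identifies some proofs that are distinguished by the calculus of~\cite{BPR} and by the combinatorial proofs of~\cite{ACS,AS}. We do not know whether these finer equivalences can also be described by invariance.

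\end{document}
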